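\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A fixed stencil without pollution]{Filtered subspace iteration high in
the spectrum:\\ a fixed stencil without pollution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many unknowns a local discretization needs if filtered subspace
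iteration is to compute an eigenvalue cluster high in the spectrum of an
elliptic operator. Finite elements of fixed degree need more and more unknowns
per wavelength. A theorem of Babu\v{s}ka and Sauter is commonly taken to mean
that no fixed stencil avoids this pollution effect in two or more dimensions.
We show that it can be avoided, in every dimension, once translation invariance
is given up. Our discretization is independent of the frequency $k$, is real
symmetric positive definite, and has the sparsity of multiquadratic elements.
In the plane it is equivalent to a complex nine-point scheme. For Lipschitz
coefficients on a cube, a fixed fraction of all eigenvalues has relative error
$O(h)$, and the resolvent at $k^2+\ii k$ has relative error $O(kh)$. For the
Laplacian, the error in a fixed fraction of the eigenvalues is
$O(\exp(-ch^{-1/6}))$ on a cube. On a smooth domain it is $O(h^s)$, for any
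prescribed $s$, after a vanishing fraction of the matrix is modified near the
boundary. No conforming method with a bounded number of shape functions per
wavelength has these properties.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the cost of discretization when filtered subspace iteration
is aimed at a cluster high in the spectrum of an elliptic operator $A$ in $d$
dimensions. In this algorithm, known for matrices as FEAST~\cite{Polizzi}, a
rational function of $A$ turns the wanted eigenspace into a dominant one, so the
eigenvalues below the cluster need not be computed. The resolvents
$R(z)=(z-A)^{-1}$ that make up the filter must be discretized. Gopalakrishnan,
Grubi\v{s}i\'c and Ovall~\cite{GGO} bounded the resulting errors for a fixed
cluster as the mesh size $h$ tends to zero. Their mesh threshold
\cite[\S6]{GGO} shrinks faster than the wavelength as the cluster moves up. In
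their experiments \cite[\S7]{GGO}, coarse spaces lose part of a cluster near
$130\pi^2$ on the unit square.

The cause is the \emph{pollution effect}. If the cluster lies near $k^2$, finite
elements of degree $p$ displace it by about $(kh)^{2p}k^2$
\cite{StrangFix,Ainsworth}. When the number of unknowns per wavelength is fixed,
this is a fixed multiple of $k^2$, while the spectral gaps are far smaller. The
proportion of reliable eigenvalues therefore tends to zero under
refinement~\cite{Zhang}. The same term limits the accuracy of finite elements
for the Helmholtz equation~\cite{GS}.

The known remedies fall into two groups. Methods of the first group keep the
stencil and tune its coefficients~\cite{BIPS,AW}. Babu\v{s}ka and
Sauter~\cite{BS} proved that this reduces pollution but cannot remove it when
$d\ge2$. Their theorem concerns compact stencils on uniform grids that are the
same at every interior node, but it is commonly taken to rule out all fixed
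stencils. Methods of the second group remove pollution by giving up locality.
Either the polynomial degree grows like $\log k$~\cite{MS}, or the basis
functions extend over a growing number of wavelengths~\cite{Peterseim,FHP}.
Modal bases can keep the matrices of such methods sparse~\cite{Shen}, but an
unknown then no longer describes the solution at one place.

We show that a fixed stencil, with a fixed number of unknowns per wavelength,
does suffice. The building block is due to Guddati and coworkers. Linear
elements with midpoint quadrature transmit a wave without reflection, whatever
their lengths, and the lengths may be complex~\cite{GL}. Guddati, Druskin and
Vaziri Astaneh~\cite{GDV} took the lengths from Pad\'e approximants and obtained
exponential accuracy at the ends of a homogeneous layer. The optimal grids
of~\cite{DK} likewise give high accuracy at selected points. We need accuracy
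everywhere. We place the lengths on a semicircle, with a density for which every
Taylor coefficient of the phase error has mean zero. We then \emph{order} them
so that the accumulated phase error is bounded at every node. As a result, the
discrete and exact derivatives are conjugate, on a whole frequency band, under a
map that acts over distances $O(h)$. This locality is what lets us treat
variable coefficients and curved boundaries.

To our knowledge, this gives the first fixed stencil that is proved free of
pollution for $d\ge2$. With $\eps=h$ for Lipschitz coefficients and
$\eps=\exp(-ch^{-1/6})$ for constant ones, we prove on a cube that
\[
|\lambda_i-\lambda_{i,h}|\le C\eps\lambda_i \quad (i\le c\dim V_h),\qquad
\frac{\|R(z)-R_h(z)\|}{\|R(z)\|}\le C\big(kh+\eps k^2\|R(z)\|\big),
\]
where $k^2=|z|$ and the last right-hand side is assumed small. Thus $\eps$
replaces the factor $(kh)^{2p}$ of standard elements, and unlike that factor it
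tends to zero when $kh$ is fixed. For the Laplacian on a cube or a smooth
domain, filtered subspace iteration then finds any polynomially separated
cluster near the $i$th eigenvalue with $O(i)$ unknowns. There are two
restrictions. Variable coefficients are treated on a cube only, and to first
order. Near a curved boundary, a vanishing fraction of the rows has a larger
stencil. We do not study rounding errors or report computations.

Section~\ref{sec:prelim} defines the discretization. The grid and its modes are
constructed in Section~\ref{sec:modes}, and the conjugating map in
Section~\ref{sec:transfer}. Eigenvalue and resolvent errors are bounded in
Section~\ref{sec:ew}, and eigenspace errors in Section~\ref{sec:space}.
Section~\ref{sec:curved} treats curved domains. Section~\ref{sec:conforming}
shows that conforming methods cannot achieve the same.

\section{Preliminaries}\label{sec:prelim}

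Let $Q=(0,1)^d$, and let $\alpha$ and $\rho$ be positive Lipschitz functions on
$\overline Q$. Let $\cH=L^2(Q)$, and set
\[
(u,v)_\cH=\int_Q\rho\,u\overline v\,dx,\qquad
a(u,v)=\int_Q\alpha\,\nabla u\cdot\nabla\overline v\,dx .
\]
Let $A$ be the selfadjoint operator in $\cH$ associated to the form $a$ on
$H_0^1(Q)$. Its spectrum $\Sigma(A)$ consists of eigenvalues
$\lambda_1\le\lambda_2\le\cdots$. We write $F_k$ for the span of the
eigenfunctions with $\lambda_i\le k^2$, and $\|\cdot\|$ for the unweighted $L^2$
norm.

The constants $c$, $C$ and those implied by $\lesssim$ may depend on $d$,
$\alpha$ and $\rho$, but never on $h$, $k$ or the cluster. All statements are
for $h$ below a threshold of the same kind. A quantity is \emph{negligible} if
it is $O(\exp(-ch^{-1/6}))$ for some $c>0$. This property survives
multiplication by powers of $h$. We put $\eps=h$ in general. If $\alpha$ and
$\rho$ are constant, we put $\eps=\exp(-ch^{-1/6})$ with a suitably small $c>0$.

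In each direction we use the same grid $0=x_0<\dots<x_n=1$, which has the
following form.

\begin{assumption}\label{asm:grid}
The steps are $h_j=x_j-x_{j-1}=h\cos\theta_j$, with $|\theta_j|<\pi/2$. For all
$j\le n$,
\begin{align}
&\cos\theta_j\ge\tfrac12n^{-1/2},\qquad
 \sum_{l\le j}\cos\theta_l=\frac{\pi j}4+O(1),\label{eq:G1}\\
&\Big|\sum_{l\le j}\cos m\theta_l\Big|\le Cm^2
 \quad\text{for all odd }m\ge3,\label{eq:G2}\\
&\sum_{l\le n}\cos m\theta_l=0
 \quad\text{for all odd $m$ with }3\le m\le n^{1/6}.\label{eq:G3}
\end{align}
\end{assumption}

Such grids are constructed in Lemma~\ref{lem:grid}, and we use them throughout.
By~\eqref{eq:G1}, $nh\to4/\pi$, $h^{3/2}\lesssim h_j\le h$, and an interval of
length $h$ contains $O(1)$ nodes.

A continuous piecewise quadratic function $v$ on $[0,1]$ is determined by its
nodal values $v_j$ and its means $v_{j-1/2}$ over the cells $(x_{j-1},x_j)$.
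With $\tau=h/4$, define on each cell the two vectors
\begin{equation}\label{eq:PiD}
(\Pi v)_j=\Big(v_{j-1/2},\ \tau\,\frac{v_j-v_{j-1}}{h_j}\Big),\qquad
(Dv)_j=\Big(\frac{v_j-v_{j-1}}{h_j},\ \frac{v_{j-1}+v_j-2v_{j-1/2}}{2\tau}\Big).
\end{equation}
Let $V_h^1$ consist of those $v$ with $v_0=v_n=0$, and let $V_h$ be its $d$-fold
tensor product, with the tensor product basis dual to these degrees of freedom.
On $V_h$, let $\Pi$ also denote $\Pi\otimes\dots\otimes\Pi$. Let $D_l$ be the
same product with $D$ as the $l$th factor. These operators map into the space
$Y$ of families $y=(y_K)$, $y_K\in\C^{2^d}$, indexed by the cells $K$ and normed
by $\|y\|_Y^2=\sum_K|K|\,|y_K|^2$. We set $\|v\|_0=\|\Pi v\|_Y$ and
$\|v\|_1^2=\sum_l\|D_lv\|_Y^2$. The discretization is
\begin{equation}\label{eq:scheme}
\begin{aligned}
(v,w)_h&=\sum_K|K|\,\rho_K\,(\Pi v)_K\cdot\overline{(\Pi w)_K},\\
a_h(v,w)&=\sum_K|K|\,\alpha_K\sum_{l=1}^d(D_lv)_K\cdot\overline{(D_lw)_K},
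\end{aligned}
\end{equation}
where $\rho_K$ and $\alpha_K$ are the values at the center of $K$. The matrices
are real symmetric, with at most $5^d$ nonzeros in a row. They are positive
definite by Lemma~\ref{lem:modes} below.

Let $A_h$ be the operator of $a_h$ with respect to $(\cdot,\cdot)_h$. Its
eigenvalues are $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$, and
$\lambda_{i,h}=\infty$ for $i>\dim V_h$. Let $\avg v$ be the piecewise constant
function of cell means of $v$. It is the first component of $\Pi v$, so
$\|\avg v\|\le\|v\|_0$. The discrete resolvent is $R_h(z)f=\avg v$, where
$v\in V_h$ solves
\begin{equation}\label{eq:Rh}
z(v,w)_h-a_h(v,w)=(f,\avg w)_\cH\qquad\text{for all }w\in V_h .
\end{equation}

\begin{remark}
If $\tau$ in~\eqref{eq:PiD} is replaced by $h_j/\sqrt{12}$, we recover standard
quadratic elements with two-point Gauss quadrature. Apart from the grid, the
only change is thus the use of one global constant $\tau$.
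\end{remark}

\begin{remark}[A nine-point form]
Put $\eta^\pm=\frac h2e^{\pm\ii\theta_j}$, so that $\eta^++\eta^-=h_j$ and
$\eta^+\eta^-=4\tau^2$. Replace the unknown $v_{j-1/2}$ by the unknown $g$
defined by $2h_jv_{j-1/2}=\eta^+(v_{j-1}+g)+\eta^-(g+v_j)$. Expanding both sides
shows that
\begin{align*}
h_j(\Pi v)_j\cdot(\Pi v)_j
 &=\eta^+\Big(\frac{v_{j-1}+g}2\Big)^2+\eta^-\Big(\frac{g+v_j}2\Big)^2,\\
h_j(Dv)_j\cdot(Dv)_j
 &=\frac{(g-v_{j-1})^2}{\eta^+}+\frac{(v_j-g)^2}{\eta^-}.
\end{align*}
These are the forms of two linear elements of lengths $\eta^\pm$ with midpoint
quadrature, as in~\cite{GDV}. Taking tensor products, we see
that~\eqref{eq:scheme} is equivalent to a complex symmetric scheme with a
$3^d$-point stencil. For $d=2$ this is the stencil shape of~\cite{BS}, with
entries that vary from node to node.
\end{remark}

For the cluster and the filter we follow~\cite{GGO}. Let $\Lambda$ be a nonempty
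finite set of eigenvalues, and let $E$ be its eigenspace.

\begin{assumption}\label{asm:cluster}
There are $y,\gamma>0$ and $0<\delta\le1$ such that $|\lambda-y|\le\gamma$ for
$\lambda\in\Lambda$, and $|\lambda-y|\ge(1+\delta)\gamma$ for
$\lambda\in\Sigma(A)\setminus\Lambda$.
\end{assumption}

For even $N$, the Butterworth filter has nodes $z_l=y+\gamma e^{\ii(2l+1)\pi/N}$
and is given by
\[
r_N(x)=\frac1N\sum_{l=0}^{N-1}\frac{z_l-y}{z_l-x}
=\frac1{1+((x-y)/\gamma)^N}.
\]
Filtered subspace iteration computes
\begin{equation}\label{eq:iter}
E_h^{(\ell)}=r_N(A_h)\,E_h^{(\ell-1)},\qquad\ell=1,2,\dots
\end{equation}
We use the discrete forms~\eqref{eq:scheme} in the Rayleigh--Ritz step as well.

\section{The grid and its modes}\label{sec:modes}

The grid rests on one identity. If $\sin\theta$ is uniformly distributed on
$(-1,1)$, then $\cos m\theta$ has mean zero for every odd $m\ge3$. We sample this
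distribution in the order of van der Corput's sequence.

\begin{lemma}\label{lem:grid}
Assumption~\ref{asm:grid} can be satisfied, with constants independent of $n$,
whenever $n$ is a sufficiently large power of two.
\end{lemma}

\begin{proof}
\emph{Step 1:} Let $\varpi$ be the bit reversal permutation of
$\{0,\dots,n-1\}$. Put
\[
y_j=-1+\frac{2\varpi(j-1)+1}n,\qquad\theta_j^0=\arcsin y_j .
\]
For odd $m$, the function $f_m(y)=\cos(m\arcsin y)$ vanishes at $\pm1$, so it has
a continuous $2$-periodic extension. Its mean is
$\hat f_m(0)=\frac12\int_{-\pi/2}^{\pi/2}\cos m\theta\cos\theta\,d\theta$. This
equals $\pi/4$ for $m=1$ and $0$ for $m\ge3$. For $\nu\ne0$, integration by parts
gives
\[
|\hat f_m(\nu)|=\frac m{2\pi|\nu|}
\Big|\int_{-\pi/2}^{\pi/2}\sin m\theta\;e^{-\ii\pi\nu\sin\theta}\,d\the\Big|
\lesssim m^2|\nu|^{-3/2}.
\]
Here we used that $\sin m\theta$ has variation $O(m)$, and that the integral of
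$e^{-\ii\pi\nu\sin\theta}$ over any subinterval is $O(|\nu|^{-1/2})$ by van der
Corput's lemma \cite[Ch.~VIII, \S1]{Stein}.

On an index block $b2^s<j\le(b+1)2^s$, the numbers $y_j$ form, in some order, an
arithmetic progression of $2^s$ terms with difference $2^{1-s}$. Only the Fourier
modes $\nu\in2^s\Z$ contribute to the sum of $f_m(y_j)$ over the block. That sum
is therefore $2^s\hat f_m(0)+O(m^22^{-s/2})$. Every set $\{1,\dots,j\}$ is a
union of such blocks of distinct lengths. Hence the $\theta_j^0$
satisfy~\eqref{eq:G2} and the second part of~\eqref{eq:G1}. Moreover,
\begin{equation}\label{eq:almost}
\cos\theta_j^0\ge n^{-1/2},\qquad
\Big|\sum_{j\le n}\cos m\theta_j^0\Big|\lesssim m^2n^{-1/2}
\quad(m\ge3\text{ odd}).
\end{equation}

\emph{Step 2:} We perturb the angles to obtain~\eqref{eq:G3}. Let $P=n^{1/6}$,
and let $m,m'$ range over the odd integers in $[3,P]$. For a real vector
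$t=(t_m)$, put $g(\theta)=\sum_mt_m\sin m\theta$ and
$\theta_j=\theta_j^0+g(\theta_j^0)$. Since $g^2\le P|t|^2$, Taylor's formula
gives
\[
\Psi_m(t):=\frac1m\sum_j\cos m\theta_j=\Psi_m(0)-(Gt)_m+r_m(t),\qquad
G_{mm'}=\sum_j\sin m\theta_j^0\,\sin m'\theta_j^0,
\]
with $|r(t)|\lesssim nP^{5/2}|t|^2$. By~\eqref{eq:almost},
$|\Psi(0)|\lesssim P^{3/2}n^{-1/2}$.

To bound $G$ from below, note that $\int_{-\pi/2}^{\pi/2}g^2=\frac\pi2|t|^2$. The
set where $\cos\theta<1/(4P)$ has measure at most $\pi/(4P)$, so it carries at
most half of this integral. Thus
$\int g^2\cos\theta\,d\theta\ge\pi|t|^2/(16P)$. The $y_j$ are the nodes of the
midpoint rule, and $g^2$ has variation at most $\pi P|t|^2$. Therefore
\[
t\cdot Gt=\sum_jg(\theta_j^0)^2
\ge\Big(\frac{\pi n}{32P}-\pi P\Big)|t|^2\ge\frac{cn}P|t|^2 .
\]
Because $P^6n^{-3/2}\to0$, the map $t\mapsto G^{-1}(\Psi(0)+r(t))$ sends the ball
$|t|\le CP^{5/2}n^{-3/2}$ into itself, for a suitable $C$ and large $n$. By
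Brouwer's theorem it has a fixed point, and there $\Psi(t)=0$. This
is~\eqref{eq:G3}. Finally, $|\theta_j-\theta_j^0|\lesssim P^3n^{-3/2}=1/n$. Hence
the sums of Step~1 change by $O(m)$, and $\cos\theta_j\ge\frac12n^{-1/2}$. We
define $h$ by $h\sum_j\cos\theta_j=1$.
\end{proof}

Next we diagonalize the one-dimensional scheme. The exact modes are
$s_\nu=\sqrt2\sin\pi\nu x$ and $c_\nu=\sqrt2\cos\pi\nu x$ for $\nu\ge1$, together
with $c_0=1$.

\begin{lemma}\label{lem:modes}
Let $d=1$. There are numbers $0=\xi_0<\xi_1<\dots<\xi_{2n-1}$, a real basis
$\{s_\nu^h\}_{1\le\nu<2n}$ of $V_h^1$, and real continuous piecewise quadratics
$\{c_\nu^h\}_{0\le\nu<2n}$, with $c_0^h=1$, that have the following properties.
\begin{enumerate}
\item[(i)] Both $\{\Pi s_\nu^h\}$ and $\{\Pi c_\nu^h\}$ are orthonormal in $Y$,
and $Ds_\nu^h=\xi_\nu\Pi c_\nu^h$.
\item[(ii)] For any fixed $\zeta_0<4$, the difference $\xi_\nu-\pi\nu$ is
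negligible, uniformly for $\pi\nu h\le\zeta_0$.
\item[(iii)] If $0<\pi\nu h\le1$, then up to negligible errors
\[
(c_\nu^h+\ii s_\nu^h)_j=\sqrt2\,e^{\ii\pi\nu x_j}e^{\ii e_j(\pi\nu h)},\qquad
\big(\Pi(c_\nu^h+\ii s_\nu^h)\big)_j=\sqrt2\,e^{\ii\pi\nu x_j}g_j(\pi\nu h).
\]
The functions $e_j(\zeta)$ and $g_j(\zeta)$ are holomorphic and bounded on
$|\zeta|\le3$, uniformly in $j$ and $h$, with $|e_j(\zeta)|\lesssim|\zeta|^3$ and
$g_j(0)=(1,0)$. For real $\zeta$, the function $e_j$ is real and odd, and
$g_j(-\zeta)=\overline{g_j(\zeta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1:} For real $\xi$, let
\[
p_j(\xi)=1+\tfrac\ii2\xi h_j-\tau^2\xi^2,\qquad
\Phi_j(\xi)=2\sum_{l\le j}\arg p_l(\xi),
\]
where the arguments are continuous and vanish at $\xi=0$. Define $w=w(\xi)$ by
$w_j=e^{\ii\Phi_j}$ and $w_{j-1/2}=w_j/p_j$. Then
$w_{j-1}=w_{j-1/2}\,\overline{p_j}$, and~\eqref{eq:PiD} gives
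\begin{equation}\label{eq:wave}
(\Pi w)_j=w_{j-1/2}\,(1,\ii\tau\xi),\qquad Dw=\ii\xi\,\Pi w .
\end{equation}
Differentiating $\Phi_n$, we also find
$\Phi_n'=\sum_jh_j(1+\tau^2\xi^2)/|p_j|^2=\|\Pi w\|_Y^2$. So $\Phi_n$ increases
strictly from $0$ to $2\pi n$ on $[0,\infty)$. Define $\xi_\nu$ by
$\Phi_n(\xi_\nu)=\pi\nu$. For $\nu\ge1$, set
\[
c_\nu^h+\ii s_\nu^h=\big(2/\Phi_n'(\xi_\nu)\big)^{1/2}\,w(\xi_\nu).
\]
Then $s_\nu^h\in V_h^1$, $Ds_\nu^h=\xi_\nu\Pi c_\nu^h$ and
$Dc_\nu^h=-\xi_\nu\Pi s_\nu^h$.

\emph{Step 2:} For real $v$ and $v'$, the sum obtained from~\eqref{eq:PiD}
telescopes:
\[
(Dv,\Pi v')_Y+(\Pi v,Dv')_Y=v_nv_n'-v_0v_0' .
\]
Taking $v=s_\nu^h$ and $v'=c_\mu^h$, with $s_0^h=0$, we get
$\xi_\nu(\Pi c_\nu^h,\Pi c_\mu^h)_Y=\xi_\mu(\Pi s_\nu^h,\Pi s_\mu^h)_Y$. For
$\mu\ne\nu$, this identity and the one with $\mu,\nu$ interchanged show that both
inner products vanish. For $\mu=\nu\ge1$, it shows that the two squared norms
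agree, and their sum is $2$. Also $\|\Pi c_0^h\|_Y^2=\sum_jh_j=1$. Since
$\dim V_h^1=2n-1$, this proves~(i).

\emph{Step 3:} We have
$p_j=(1+\ii\tau\xi e^{\ii\theta_j})(1+\ii\tau\xi e^{-\ii\theta_j})$. Expanding
the logarithm for $|h\xi|<4$ gives
\begin{equation}\label{eq:phase}
\Phi_j(\xi)=\xi x_j+e_j(h\xi),\qquad
e_j(\zeta)=4\sum_{m=3,5,\dots}\frac{(-1)^{(m-1)/2}}m
\Big(\frac\zeta4\Big)^m\sum_{l\le j}\cos m\theta_l .
\end{equation}
By~\eqref{eq:G2}, $|e_j(\zeta)|\lesssim|\zeta|^3$ on every closed disc of radius
less than $4$. By~\eqref{eq:G3}, only $m>n^{1/6}$ contribute to $e_n$, so $e_n$
and $e_n'$ are negligible on such a disc. Since $x_n=1$, this proves~(ii) and
shows that $\Phi_n'(\xi_\nu)-1$ is negligible there. Now (iii) follows
from~\eqref{eq:wave} and~\eqref{eq:phase}, with
$g_j(\zeta)=e^{\ii e_j(\zeta)}(1,\ii\zeta/4)/p_j(\zeta/h)$. The zeros of the
denominator lie on $|\zeta|=4$.
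\end{proof}

On a uniform grid, the phase error after $j$ cells grows in proportion to $j$.
In~\eqref{eq:phase} it is $O(|h\xi|^3)$ for \emph{every} $j$, and this is why
there is no pollution.

\section{Transfer between the exact and discrete problems}\label{sec:transfer}

For a multi-index $\nu$, let $s_\nu$ and $s_\nu^h$ be the tensor products of the
one-dimensional modes. Fix a smooth even function $\chi$, supported in $(-1,1)$,
with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Put
$\chi_\nu=\prod_l\chi(\pi\nu_lh)$. Define $J:L^2(Q)\to V_h$ and
$J^*:V_h\to H_0^1(Q)$ by
\[
Js_\nu=\chi_\nu s_\nu^h,\qquad J^*s_\nu^h=\chi_\nu s_\nu .
\]
By Lemma~\ref{lem:modes}, they are uniformly bounded with respect to the norms
$\|\cdot\|$ and $\|\cdot\|_0$, and with respect to $\|\nabla\cdot\|$ and
$\|\cdot\|_1$. The operators $B=I-J^*J$ and $B_h=I-JJ^*$ multiply the modes by
$1-\chi_\nu^2$. If $\chi_\nu<1$, then $\pi\nu_l>1/(2h)$ for some $l$, and so
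$\xi_{\nu_l}\ge1/(4h)$. Therefore
\begin{equation}\label{eq:high}
\|Bu\|\le2h\|\nabla Bu\|,\qquad\|B_hv\|_0\le4h\|B_hv\|_1 .
\end{equation}

Let $T_0=\Pi J$, so that $T_0s_\nu=\chi_\nu\Pi s_\nu^h$. For $1\le l\le d$,
define $T_l:L^2(Q)\to Y$ by the same formula, with the $l$th sine factor replaced
by a cosine factor on both sides. Write
$(T_lu)_K=\int_QT_{l,K}(x)u(x)\,dx$, and let $x_K$ be the corner of $K$ with the
largest coordinates.

\begin{lemma}\label{lem:kernel}
For every $M$, and for $|\beta|\le1$,
\begin{equation}\label{eq:kernel}
|\partial^\beta T_{l,K}(x)|\le C_M\,h^{-d-|\beta|}\big(1+|x-x_K|/h\big)^{-M}.
\end{equation}
Each degree of freedom of $Ju$ on $\overline K$ is given by a kernel obeying the
same bound. Moreover,
\begin{equation}\label{eq:approx}
\|u-\avg{Ju}\|\lesssim h\|\nabla u\|,\qquad
\|J^*v-\avg v\|\lesssim h\|v\|_1
\end{equation}
for all $u\in H_0^1(Q)$ and $v\in V_h$.
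\end{lemma}

\begin{proof}
All kernels are products of one-dimensional ones, so for the kernel bounds let
$d=1$. By Lemma~\ref{lem:modes}(iii), the sine and cosine kernels equal
\[
\frac12\sum_{\nu\in\Z}(\chi g_j)(\pi\nu h)
\big(e^{\ii\pi\nu(x_j-x)}\mp e^{\ii\pi\nu(x_j+x)}\big),
\]
up to errors that are negligible together with their derivatives. Put
$G_j(X)=\frac1{2\pi}\int(\chi g_j)(\zeta)e^{\ii\zeta X}d\zeta$. By Poisson
summation, the last expression equals
\begin{equation}\label{eq:poisson}
\frac1h\sum_{m\in\Z}\Big[G_j\Big(\frac{x_j-x+2m}h\Big)
\mp G_j\Big(\frac{x_j+x+2m}h\Big)\Big].
\end{equation}
The $G_j$ form a bounded set of Schwartz functions, and
$|x_j\pm x+2m|\ge|x_j-x|$ for $x\in[0,1]$. This proves~\eqref{eq:kernel}. For
nodal values, replace $g_j$ by $e^{\ii e_j}$.

Now let $d$ be arbitrary, and let $\tilde u$ be the extension of $u$ that is odd
and $2$-periodic in each variable. By~\eqref{eq:poisson}, the mean of $Ju$ over
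$K$ is, up to a negligible multiple of $\|u\|$, the integral of $\tilde u$ over
$\R^d$ against a kernel that satisfies~\eqref{eq:kernel}. This kernel has
integral one, because $\int G_j=g_j(0)=(1,0)$. Up to the same negligible term,
\[
|u(x)-\avg{Ju}(x)|\lesssim
\int_{\R^d}h^{-d}(1+|t|/h)^{-d-2}\,|\tilde u(x+t)-\tilde u(x)|\,dt .
\]
Since $\|\tilde u(\cdot+t)-\tilde u\|_{L^2(Q)}\lesssim|t|\,\|\nabla u\|$,
Minkowski's inequality gives the first bound in~\eqref{eq:approx}. For the
second, write $J^*v-\avg v=(J^*v-\avg{JJ^*v})-\avg{B_hv}$, and use the first
bound and~\eqref{eq:high}.
\end{proof}

\begin{lemma}\label{lem:transfer}
For all $u\in H_0^1(Q)$ and $w\in V_h$,
\[
|(Ju,w)_h-(u,J^*w)_\cH|\lesssim\eps\|u\|\,\|w\|_0,\qquad
|a_h(Ju,w)-a(u,J^*w)|\lesssim\eps\|\nabla u\|\,\|w\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\alpha_h$ and $\rho_h$ denote multiplication by $\alpha_K$ and $\rho_K$ in
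$Y$. Since $J^*w=T_0^*\Pi w$, the first difference equals
$((\rho_hT_0-T_0\rho)u,\Pi w)_Y$. By Lemma~\ref{lem:modes}(i)--(ii), the norms of
$D_lJu-T_l\partial_lu$ and $\partial_lJ^*w-T_l^*D_lw$ are negligible multiples of
$\|u\|$ and $\|w\|_0$, respectively. Up to a negligible multiple of
$\|\nabla u\|\,\|w\|_1$, the second difference therefore equals
\[
\sum_{l=1}^d\big((\alpha_hT_l-T_l\alpha)\partial_lu,\,D_lw\big)_Y .
\]
For constant coefficients the commutators vanish. In general,
$\alpha_hT_l-T_l\alpha$ has the kernel $(\alpha_K-\alpha(x))T_{l,K}(x)$.
By~\eqref{eq:kernel} and the Lipschitz condition, this kernel is bounded by
$Ch\cdot h^{-d}(1+|x-x_K|/h)^{-d-1}$. Its integral over $x$ is $O(h)$, and so is
its sum over $K$ with weights $|K|$. By Schur's test the commutator has norm
$O(h)$. The same argument applies to $\rho$.
\end{proof}

\section{Discretization errors in eigenvalues and resolvents}\label{sec:ew}

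\begin{theorem}\label{thm:ew}
There are $c_0,C>0$ such that
\[
|\lambda_i-\lambda_{i,h}|\le C\eps\lambda_i\qquad\text{whenever }\
\min(\lambda_i,\lambda_{i,h})\le c_0^2h^{-2}.
\]
In particular, this bound holds for all $i\le c\dim V_h$.
\end{theorem}

\begin{proof}
\emph{Step 1:} Applying Lemma~\ref{lem:transfer} twice, we see that
$a(J^*Ju,u')$ and $a(u,J^*Ju')$ are both close to $a_h(Ju,Ju')$. The same is true
of the inner products. Hence $B$ is almost symmetric:
\begin{equation}\label{eq:sym}
\begin{aligned}
|a(Bu,u')-a(u,Bu')|&\lesssim\eps\|\nabla u\|\,\|\nabla u'\|,\\
|(Bu,u')_\cH-(u,Bu')_\cH|&\lesssim\eps\|u\|\,\|u'\| .
\end{aligned}
\end{equation}

\emph{Step 2:} Let $kh\le c_1\le1$, and let $t$ be the maximum of
$\|\nabla Bu\|/\|\nabla u\|$ over $F_k$. Take $u\in F_k$ and $w=Bu$. Since
$a(u,Bw)=(Au,Bw)_\cH$, two uses of~\eqref{eq:sym} give
\[
a(w,w)\le|(BAu,w)_\cH|+C\eps\|Au\|\,\|w\|+C\eps\|\nabla u\|\,\|\nabla w\| .
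\]
Because $Au\in F_k$, the bound~\eqref{eq:high} yields
$\|BAu\|\le2ht\|\nabla Au\|\lesssim htk^2\|\nabla u\|$. We also have
$\|w\|\le2h\|\nabla w\|$ and $\|Au\|\lesssim k\|\nabla u\|$. Hence
$t\lesssim(kh)^2t+\eps$. If $c_1$ is small enough, then $t\lesssim\eps$. So for
all $u\in F_k$,
\[
\|\nabla Bu\|\lesssim\eps\|\nabla u\|,\qquad
\|Bu\|\lesssim\eps h\|\nabla u\|\lesssim\eps\|u\| .
\]

\emph{Step 3:} By Step~2 and Lemma~\ref{lem:transfer}, every $u\in F_k$ satisfies
\[
(Ju,Ju)_h=(1+O(\eps))(u,u)_\cH,\qquad a_h(Ju,Ju)=(1+O(\eps))\,a(u,u).
\]
The min-max principle now gives $\lambda_{i,h}\le(1+C\eps)\lambda_i$ whenever
$\lambda_i\le c_1^2h^{-2}$.

We have used only Lemma~\ref{lem:transfer}, the bounds~\eqref{eq:high}, and the
boundedness of $J$ and $J^*$. These are symmetric in the exact and discrete
problems. Interchanging the two, we get $\lambda_i\le(1+C\eps)\lambda_{i,h}$
whenever $\lambda_{i,h}\le c_1^2h^{-2}$, after decreasing $c_1$ if necessary. The
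estimate follows with $c_0=c_1/2$. For the last statement, use
$\lambda_i\lesssim i^{2/d}$ and $\dim V_h=(2n-1)^d\lesssim h^{-d}$.
\end{proof}

\begin{remark}
For the Laplacian on $Q$, the discrete eigenpairs are
$(\sum_l\xi_{\nu_l}^2,\,s_\nu^h)$. By Lemma~\ref{lem:modes}(ii), we may then take
any $c_0<4$. There are asymptotically $16/(kh)$ unknowns per wavelength in each
direction. So any number greater than four makes the eigenvalue errors
negligible. By Lemma~\ref{lem:modes}(iii), the nodal values of $s_\nu^h$ differ
from those of $s_\nu$ by $O((kh)^3)$ when $k=\pi|\nu|\le1/h$.
\end{remark}

We turn to the resolvent, that is, to the Helmholtz equation. The next estimate
assumes nothing about gaps in the spectrum.

\begin{theorem}\label{thm:res}
There are $c,C>0$ with the following property. Let $z\notin\Sigma(A)$ and
$k=|z|^{1/2}\ge1$. If $kh\le c$ and $\eps k^2\|R(z)\|_\cH\le c$,
then~\eqref{eq:Rh} is uniquely solvable, and
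\[
\|R(z)-R_h(z)\|_\cH\le C\big(kh+\eps k^2\|R(z)\|_\cH\big)\,\|R(z)\|_\cH .
\]
In particular, if $kh\le c$ and $|\operatorname{Im}z|\ge k$, then the relative
error is at most $Ckh$.
\end{theorem}

\begin{proof}
Put $d_z=\dist(z,\Sigma(A))=1/\|R(z)\|_\cH$, and note that $d_z\lesssim k^2$. By
Theorem~\ref{thm:ew}, every $\lambda_{i,h}\le2k^2$ is at distance at least
$d_z/2$ from $z$. Every number $\lambda>2k^2$ satisfies
$|\lambda-z|\ge(\lambda+k^2)/3$. Thus
\begin{equation}\label{eq:stab}
\frac{\lambda+k^2}{|\lambda-z|}\lesssim\frac{k^2}{d_z}
\qquad\text{for all }\lambda\in\Sigma(A)\cup\Sigma(A_h).
\end{equation}
Let $\tn u^2=a(u,u)+k^2(u,u)_\cH$, and define $\tn w_h$ likewise. Let $u=R(z)f$,
and let $v$ solve~\eqref{eq:Rh}. Expansion in eigenfunctions
and~\eqref{eq:stab} give $\tn u\lesssim(k/d_z)\|f\|$.

Put $e=Ju-v$. By Lemma~\ref{lem:transfer}, the equation for $u$,
and~\eqref{eq:approx},
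\begin{align*}
|z(e,w)_h-a_h(e,w)|
&\le|(f,J^*w-\avg w)_\cH|+C\eps\,\tn u\,\tn w_h\\
&\lesssim(h+\eps k/d_z)\,\|f\|\,\tn w_h
\end{align*}
for all $w\in V_h$. Using~\eqref{eq:stab} for $A_h$, we obtain
\[
k\|e\|_0\lesssim\tn e_h\lesssim(k^2/d_z)(h+\eps k/d_z)\|f\| .
\]
Finally, $u-\avg v=(u-\avg{Ju})+\avg e$, and the first term is
$O(hk/d_z)\|f\|$ by~\eqref{eq:approx}. The last statement follows from
$\|R(z)\|_\cH\le1/k$ and $\eps\le h$.
\end{proof}

\section{Discretization errors in eigenspace}\label{sec:space}

We collect the properties needed for the iteration in an abstract assumption, so
that they can be reused in Section~\ref{sec:curved}. Here $\|\cdot\|_h$ is the
norm of $(\cdot,\cdot)_h$, and $\tn w_h^2=a_h(w,w)+k^2\|w\|_h^2$.

\begin{assumption}\label{asm:abs}
The estimate of Theorem~\ref{thm:ew} holds, and
$\|\avg v\|_\cH\le C\|v\|_h$. For $kh\le c_0$, there is a linear map $J$ from
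$F_k$ to the discrete space such that
\[
|a_h(Ju,w)-(JAu,w)_h|\le C\eps k\,\|u\|_\cH\,\tn w_h,\qquad
\|u-\avg{Ju}\|_\cH\le Ckh\,\|u\|_\cH
\]
for all $u\in F_k$ and all discrete $w$.
\end{assumption}

The scheme~\eqref{eq:scheme} satisfies Assumption~\ref{asm:abs}. The first
inequality follows from Lemma~\ref{lem:transfer} and
$a(u,J^*w)=(Au,J^*w)_\cH$, and the second from~\eqref{eq:approx}.

Let $\Lambda_h$ consist of the $\lambda_{i,h}$ for which $\lambda_i\in\Lambda$.
Let $E_h$ be the span of the corresponding eigenvectors, and let $P_h$ be the
orthogonal projection onto it. The gap between subspaces is defined as
in~\cite{Kato}, and $\dist(\Lambda,\Lambda_h)$ is the Hausdorff distance.

\begin{theorem}\label{thm:cluster}
Suppose Assumptions~\ref{asm:cluster} and~\ref{asm:abs} hold, and put
$k^2=y+2\gamma$. There are $c,C>0$, independent of the cluster, such that if
$kh\le c$ and $\eps k^2\le c\,\delta\gamma$, then
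\[
\dist(\Lambda,\Lambda_h)\le C\eps k^2,\qquad
\gap_\cH\big(E,\avg{E_h}\big)\le C\Big(kh+\frac{\eps k^2}{\delta\gamma}\Big).
\]
If $\dim E_h^{(0)}=\dim P_hE_h^{(0)}=\dim E$, then each step of~\eqref{eq:iter}
multiplies the tangent of the largest angle between $E_h^{(\ell)}$ and $E_h$ by
at most
\[
\kappa=\frac{1+(1+\delta/4)^N}{1+(1+3\delta/4)^N}<1 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1:} If $\min(\lambda_i,\lambda_{i,h})\le k^2$, then
$|\lambda_i-\lambda_{i,h}|\le C\eps k^2\le\delta\gamma/4$. This gives the first
estimate. It also shows that $\Lambda_h$ lies within $(1+\delta/4)\gamma$ of $y$,
and that all other eigenvalues of $A_h$ are at distance at least
$\Gamma=(1+3\delta/4)\gamma$ from $y$. Consequently
\[
\big\|r_N(A_h)|_{E_h^\perp}\big\|\;\big\|(r_N(A_h)|_{E_h})^{-1}\big\|\le\kappa .
\]
Write $E_h^{(\ell)}$ as the graph of an operator from $E_h$ to $E_h^\perp$. The
norm of that operator is the tangent in question, so the last statement follows.

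\emph{Step 2:} We argue as in the $\sin\Theta$ theorem~\cite{DavisKahan}. The
operator $X=(I-P_h)J|_E$ satisfies
\[
(A_h-y)X-X(A-y)|_E=(I-P_h)(A_hJ-JA)|_E .
\]
By Assumption~\ref{asm:abs}, the operator
$(A_h+k^2)^{-1/2}(A_hJ-JA)|_E$ has norm at most $C\eps k$. For
$|\lambda-y|\ge\Gamma$ we have $\lambda+k^2\le2k^2+|\lambda-y|$, and also
$\Gamma\le k^2$. Hence $(\lambda+k^2)^{1/2}/|\lambda-y|\lesssim k/\Gamma$.
Applying $(A_h-y)^{-1}$ on $E_h^\perp$, we obtain
\[
\|X\|\le\frac\gamma\Gamma\|X\|+\frac{C\eps k^2}\Gamma,
\qquad\text{so that}\qquad\|X\|\lesssim\frac{\eps k^2}{\delta\gamma}.
\]
It follows that
$\|u-\avg{P_hJu}\|_\cH\le C(kh+\eps k^2/(\delta\gamma))\|u\|_\cH$ for all
$u\in E$. For small $c$, the factor on the right is less than one. Then
$\dim\avg{E_h}=\dim E$, and this one-sided bound is also a bound for the gap
\cite[Theorem~I.6.34]{Kato}.
\end{proof}

To interpret the theorem, fix $kh$ at a small value. By Weyl's law, a cluster
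near $\lambda_i$ then requires $O(i)$ unknowns, which is the least possible order
for a space that carries $i$ eigenvalues. For constant coefficients and any fixed
$s$, the theorem applies to every cluster with $\delta\gamma\ge k^{-s}$, once $k$
is large. For Lipschitz coefficients it asks for a gap that is a small multiple
of $k$. Elements of fixed degree ask for a small multiple of $k^2$.

\section{Application to curved domains}\label{sec:curved}

The preceding results do not depend on separation of variables in the eigenvalue
problem. In this section, $A$ is the Dirichlet Laplacian on a domain $\Omega$
with $C^\infty$ boundary and $\overline\Omega\subset Q$. Accordingly,
$\cH=L^2(\Omega)$, and $\lambda_i$ and $F_k$ refer to $\Omega$. Constants may now
depend on $\Omega$ and on the number $s$ below.

\begin{theorem}\label{thm:curved}
Let $s\ge1$, $\eta=1/(4d+2)$ and $L=h^{1-\eta}$. There is a real symmetric
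positive definite discretization of $A$, with $O(h^{-d})$ unknowns, that has the
following properties.
\begin{enumerate}
\item[(i)] At distance greater than $4L$ from $\partial\Omega$, the rows of its
matrices are those of~\eqref{eq:scheme} with $\alpha=\rho=1$. All other rows
together contain $O(h^{1/2-d})$ nonzeros.
\item[(ii)] Assumption~\ref{asm:abs} holds with $\eps=h^s$.
\end{enumerate}
Hence the first $ch^{-d}$ eigenvalues have relative error $O(h^s)$, and
Theorem~\ref{thm:cluster} applies.
\end{theorem}

\begin{proof}
We couple~\eqref{eq:scheme} to a thin layer of ordinary elements, by a variant of
the IMS localization formula \cite[\S3.1]{CFKS}. Below, $O(h^\infty)$ means
$O(h^M)$ for every $M$, and $J$, $J^*$, $B_h$ are the operators of
Section~\ref{sec:transfer}.

\emph{Step 1: The discretization.} Let $t$ be the signed distance to
$\partial\Omega$, positive in $\Omega$. Let $\vartheta$ be a fixed smooth
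function of $t/L$, equal to $\pi/2$ for $t\le L$ and to $0$ for $t\ge2L$. Put
$\phi=\cos\vartheta$ and $\psi=\sin\vartheta$. For $u_1\in H^1(Q)$ and
$u_2\in H_0^1(\Omega)$, the latter extended by zero, define
$U=\phi u_1+\psi u_2$, $U'=\phi u_2-\psi u_1$, and
\[
b(u_1,u_2)=\int_Q\big(|\nabla U|^2+|\nabla U'|^2+h^{-2}|U'|^2
-|\nabla u_1|^2-|\nabla u_2|^2\big)\,dx .
\]
This quadratic form involves $u_1$ only where $t<2L$.

Let $V_h^\Omega$ be spanned by the basis functions of $V_h$ that are supported in
$\overline\Omega$. Choose an integer $q$ with $\eta q\ge s+3$. Let $\sigma$ be
smooth, positive in $\Omega$, and equal to $t$ near $\partial\Omega$. Consider
the Lagrange elements of degree $q$ in each variable on a uniform Cartesian grid
of size $h^{1+\eta}$. Let $W\subset H_0^1(\Omega)$ be spanned by the functions
$\sigma\varphi|_\Omega$, where $\varphi$ is a nodal basis function whose node has
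$t\le2L$. Weighted spaces of this kind are used in~\cite{HRW}.

We have $J^*v=\sum_K|K|\,T_{0,K}\cdot(\Pi v)_K$. Define $\tilde Jv$ by
multiplying $T_{0,K}$ by a smooth cutoff, at scale $L$, that equals $1$ for
$|x-x_K|\le L/2$ and $0$ for $|x-x_K|\ge L$. By~\eqref{eq:kernel},
\begin{equation}\label{eq:trunc}
\|(\tilde J-J^*)v\|_{H^1(Q)}=O(h^\infty)\|v\|_0 .
\end{equation}
For $\mathbf v=(v,w)\in V_h^\Omega\times W$, define
\[
\|\mathbf v\|_h^2=\|v\|_0^2+\|w\|^2,\quad
a_h(\mathbf v,\mathbf v)=\|v\|_1^2+\|\nabla w\|^2+b(\tilde Jv,w),\quad
\avg{\mathbf v}=\phi\avg v+\psi w .
\]
The form $b$ couples only unknowns that lie within $4L$ of $\partial\Omega$ and
within $O(L)$ of each other. There are $O(Lh^{-d(1+\eta)})$ such unknowns. Each
meets $O((L/h)^d)$ unknowns of $V_h^\Omega$, and an unknown of $W$ meets $O(1)$
others of $W$. By symmetry, the number of nonzeros in these rows is
$O(h^{1-d-(2d+1)\eta})=O(h^{1/2-d})$. This proves~(i).

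\emph{Step 2: Lower bounds.} Let $Z_h$ be the span of the $s_\nu^h$ with
$\chi_\nu<1$. On $H_0^1(\Omega)\times H_0^1(Q)\times Z_h$, consider the squared
norm and the form
\[
\|U\|^2+\|U'\|^2+\|Z\|_0^2,\qquad
\hat a=\|\nabla U\|^2+\|\nabla U'\|^2+h^{-2}\|U'\|^2+\|Z\|_1^2 .
\]
The associated operator is the direct sum of $A$ and two operators bounded below
by $(4h)^{-2}$. Let $\Xi\mathbf v=(U,U',B_h^{1/2}v)$, where $U$ and $U'$ are
formed from $u_1=J^*v$ and $u_2=w$. We have
$|U|^2+|U'|^2=|u_1|^2+|u_2|^2$ and
$\|J^*v\|^2+\|B_h^{1/2}v\|_0^2=\|v\|_0^2$. So $\Xi$ is an isometry.

By Lemma~\ref{lem:modes}(ii), $\|\nabla J^*v\|^2+\|B_h^{1/2}v\|_1^2$ differs from
$\|v\|_1^2$ by a negligible multiple of $\|v\|_0^2$. The $H^1$ norms of $u_1$ and
$u_2$ are bounded by $Ch^{-1}\hat a^{1/2}$. Using~\eqref{eq:trunc} and the
definition of $b$, we conclude that
\begin{equation}\label{eq:model}
a_h(\mathbf v,\mathbf v)=(1+O(h^\infty))\,\hat a(\Xi\mathbf v,\Xi\mathbf v).
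\end{equation}
Thus $a_h$ is positive definite, and the min-max principle gives
\begin{equation}\label{eq:lower}
\lambda_{i,h}\ge(1-O(h^\infty))\min\big(\lambda_i,(4h)^{-2}\big).
\end{equation}

\emph{Step 3: The interior part of an eigenfunction.} Let $u$ be an eigenfunction
with $\lambda\le1/(8h^2)$. Let $\omega\in C_c^\infty(\Omega)$ satisfy
$|\partial^\beta\omega|\le C_\beta L^{-|\beta|}$ for all $\beta$. Then
\[
(-\Delta-\lambda)(\omega u)=-2\operatorname{div}(u\nabla\omega)+u\Delta\omega .
\]
Extend $\omega u$ to be odd and $2$-periodic in each variable. Let $P_>$ retain
the Fourier modes with $|\xi|\ge1/(2h)$. On these modes
$|\xi|^2-\lambda\ge|\xi|^2/2$, so
\[
\|P_>(\omega u)\|+h\|\nabla P_>(\omega u)\|\lesssim
\frac hL\|P_>(uL\nabla\omega)\|+\frac{h^2}{L^2}\|P_>(uL^2\Delta\omega)\| .
\]
The functions $L\partial_l\omega$ and $L^2\Delta\omega$ satisfy the same
hypotheses as $\omega$, and $h/L=h^\eta$. Iterating, we find that
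$P_>(\omega u)$ is $O(h^\infty)\|u\|$ in $H^1$. Now let $kh\le1/3$ and take
$\omega=\phi$. Since $\dim F_k=O(h^{-d})$, every $u\in F_k$ satisfies
\begin{equation}\label{eq:inner}
\|J^*J(\phi u)-\phi u\|_{H^1}+\|B_h^{1/2}J(\phi u)\|_1=O(h^\infty)\|u\| .
\end{equation}

Let $v\in V_h^\Omega$ be obtained from $J(\phi u)$ by deleting the basis
functions that are not supported in $\overline\Omega$. They lie at distance at
least $L/2$ from the support of $\phi$. By Lemma~\ref{lem:kernel}, their
coefficients are $O(h^\infty)\|u\|$. Their norms are bounded by a power of $1/h$,
because $h_j\gtrsim h^{3/2}$. So $v-J(\phi u)$ is $O(h^\infty)\|u\|$ in both
$\|\cdot\|_0$ and $\|\cdot\|_1$.

\emph{Step 4: The boundary part.} By elliptic regularity and Hardy's inequality,
\[
\|\psi u/\sigma\|_{H^{q+1}(\Omega)}\lesssim\|\psi u\|_{H^{q+2}(\Omega)}
\lesssim h^{-q-2}\|u\|\qquad(u\in F_k).
\]
Extend $\psi u/\sigma$ to $\R^d$ by a bounded linear extension operator, take its
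Lagrange interpolant, and multiply by $\sigma$. This gives $w\in W$ with
\[
\|\psi u-w\|_{H^1(\Omega)}\lesssim h^{(1+\eta)q}h^{-q-2}\|u\|\le h^{s+1}\|u\| .
\]

\emph{Step 5: Conclusion.} Put $\mathbf Ju=(v,w)$. The pair $u_1=\phi u$,
$u_2=\psi u$ gives $U=u$ and $U'=0$. By Steps~3 and~4, therefore,
\begin{equation}\label{eq:close}
\Xi\mathbf Ju-(u,0,0)=O(h^s)\|u\|\qquad\text{in the norm }\hat a^{1/2}.
\end{equation}
By~\eqref{eq:model} and the min-max principle,
$\lambda_{i,h}\le(1+Ch^s)\lambda_i$ for $\lambda_i\le(3h)^{-2}$. Together
with~\eqref{eq:lower}, this is the eigenvalue estimate, with $c_0=1/8$.

For every discrete $\mathbf w$, the form $\hat a((u,0,0),\Xi\mathbf w)$ equals
the inner product of $(Au,0,0)$ with $\Xi\mathbf w$. Apply~\eqref{eq:close} to
$u$ and to $Au$, and use~\eqref{eq:model}. This gives the first inequality of
Assumption~\ref{asm:abs} for $\mathbf J$. For the second, write
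\[
u-\avg{\mathbf Ju}=\phi\,(\phi u-\avg v)+\psi\,(\psi u-w).
\]
It remains to use~\eqref{eq:approx}, Steps~3 and~4, and Hardy's inequality in the
form $\|\nabla(\phi u)\|\lesssim\|\nabla u\|\le k\|u\|$.
\end{proof}

\section{An obstruction for conforming methods}\label{sec:conforming}

The forms~\eqref{eq:scheme} are not restrictions of the exact forms to $V_h$. We
close by showing that some such change is necessary. The result allows any mesh
and any shape functions, including ones that depend on the frequency. Let $A$ be
the Dirichlet Laplacian on $Q$, and write $\lambda_l(V)$ for its Ritz values on a
finite-dimensional space $V\subset H_0^1(Q)$.

\begin{theorem}
For every $M$ there are $\delta_M>0$ and $i_M$ with the following property. Let
$i\ge i_M$, $k^2=\lambda_i$ and $\dim V\ge i$. If the restriction of $V$ to each
cube of side $1/k$ in $Q$ has dimension at most $M$, then
\[
\max_{l\le i}\big(\lambda_l(V)-\lambda_l\big)\ge\delta_M\lambda_i .
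\]
\end{theorem}

\begin{proof}
Let $u_l$ be the orthonormal sine eigenfunctions. Let $\gamma_l$ be the squared
norm of the projection of $u_l$ onto the span of the first $i$ Ritz vectors. Then
$\sum_l\gamma_l=i$ and $\sum_{l\le i}\lambda_l(V)=\sum_l\lambda_l\gamma_l$.
Therefore
\begin{equation}\label{eq:trace}
\begin{aligned}
\sum_{l\le i}(\lambda_l(V)-\lambda_l)
&=\sum_{l\le i}(k^2-\lambda_l)(1-\gamma_l)+\sum_{l>i}(\lambda_l-k^2)\gamma_l\\
&\ge\frac{k^2}2\sum_{\lambda_l\le k^2/2}\dist(u_l,V)^2 ,
\end{aligned}
\end{equation}
where the distance is taken in $L^2(Q)$.

Pack $[\frac14,\frac34]^d$ with at least $ck^d$ disjoint cubes
$Q'=x_0+k^{-1}(0,1)^d$. The contribution of $Q'$ to the last sum is at least the
$(M+1)$st largest eigenvalue of the operator on $L^2(Q')$ with kernel
\[
\mathcal K(x,x')=\sum_{\lambda_l\le k^2/2}u_l(x)u_l(x').
\]
Each term of $\mathcal K$ has the form
$\prod_r[\cos\pi\nu_r(x_r-x_r')-\cos\pi\nu_r(x_r+x_r')]$. Expand the product.
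Since $x_r+x_r'\in[\frac12,\frac32]$, summation over $\nu_r$ shows that all
products containing a factor $\cos\pi\nu_r(x_r+x_r')$ contribute $O(k^{d-1})$.
The remaining product gives a Riemann sum. Hence, uniformly in $x_0$ and in
$X,X'\in(0,1)^d$,
\[
k^{-d}\mathcal K(x_0+X/k,\,x_0+X'/k)\to
(2\pi)^{-d}\int_{|\xi|^2\le1/2}e^{\ii\xi\cdot(X-X')}\,d\xi
\qquad(k\to\infty).
\]
The limit kernel defines a strictly positive operator on $L^2((0,1)^d)$, because
the Fourier transform of a nonzero compactly supported function cannot vanish on
a ball. Let $2\sigma_M>0$ be its $(M+1)$st eigenvalue. For large $k$, each cube
contributes at least $\sigma_M$. So~\eqref{eq:trace} is at least
$c\sigma_Mk^{d+2}$. Dividing by $i\lesssim k^d$ completes the proof.
\end{proof}

When $kh$ is fixed, the space $V_h$ of Section~\ref{sec:prelim} satisfies the
hypothesis of this theorem. With the exact forms, some of its first $i$ Ritz
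values thus have a relative error bounded away from zero. With the
forms~\eqref{eq:scheme}, on the same space and with the same sparsity, all these
errors are negligible.

\end{document}
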